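# A short proof that admissible equals permissible for the cocharacter (1,0,…,0) of a split orthogonal group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smithling proved that $\operatorname{Adm}(\mu)=\operatorname{Perm}(\mu)$ for $\mu=(1,0,\dots,0)$ in the Iwahori–Weyl groups of split $O_{2n}$ and $O_{2n+1}$. We give a short elementary proof that treats both groups at once. An identity for the $\ell^1$-norm turns permissibility into conditions on a signed permutation. Sorting that permutation exhibits the permissible element as a subword of a reduced word for a translation.

## 1. Introduction

Kottwitz and Rapoport [KR] attached to a cocharacter $\mu$ two subsets $\operatorname{Adm}(\mu)$ and $\operatorname{Perm}(\mu)$ of the extended affine Weyl group. They proved that $\operatorname{Adm}(\mu)\subseteq\operatorname{Perm}(\mu)$, with equality for minuscule $\mu$ in types $A$ and $C$. Haines and Ngô [HN] proved equality for all $\mu$ in type $A$ and showed that it fails in general. Smithling proved equality for the half-spin coweights in type $D$ [S2], and for $\mu=(1,0,\dots,0)$ in types $B$ and $D$ [S1]. This settled the minuscule case for classical groups. Sauermann [Sa] showed that equality fails for the nontrivial minuscule coweights of $E_6$ and $E_7$.

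**Previous methods.** The proof in [S1] first encodes permissibility for $O_{2n}$ by extended alcoves in $\mathbb Z^{2n}$. It develops criteria for an affine reflection to preserve permissibility and to go up in the Bruhat order. A case analysis then finds such a reflection for each permissible element that is not a translation. Finally, $O_{2n+1}$ is reduced to $O_{2n+2}$ by a theorem on the Bruhat order for Steinberg fixed-point root data.

Smithling later described both sets for the cocharacters $(1,\dots,1,0,\dots,0)$ [S3]. General characterizations of admissibility are due to He–Lam [HL], Haines–He [HH] and Schremmer [Sc]. These also hold in types $E_6$ and $E_7$, so a further argument is needed to deduce Smithling's theorem from them.

**What is new.** We give a new proof of the Main Theorem of [S1], for both groups and all $n\ge2$. It uses none of the results above, only three textbook facts about length and Bruhat order. The two ingredients are the identity (3) and the sorting procedure in Step 3 below. The even and odd cases differ only in whether one letter of a word has length zero or one.

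## 2. Notation and statement

Fix $n\ge 2$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and put $\|x\|=\sum_i|x_i|$. Let $H$ be the group of signed permutation matrices. The Iwahori–Weyl group of both $O_{2n+1}$ (type $B$) and $O_{2n}$ (type $D$) is
$$\widetilde W=\mathbb Z^n\rtimes H .$$
Its elements act on $\mathbb R^n$ by $t_\lambda\sigma(x)=\lambda+\sigma x$ and are isometries for $\|\cdot\|$. Let $\varepsilon\colon\widetilde W\to\{\pm1\}$ be the homomorphism sending $t_\lambda\sigma$ to the product of the nonzero entries of $\sigma$.

The roots are $\pm x_i\pm x_j$ for $i<j$, together with $\pm x_i$ in type $B$. The affine Weyl group $W_{\mathrm a}$ is generated by the reflections in the root hyperplanes $\alpha(x)=m$, where $\alpha$ is a root and $m\in\mathbb Z$. It consists of the $t_\lambda\sigma$ such that $\sum_i\lambda_i$ is even and, in type $D$, $\varepsilon(\sigma)=1$. The base alcove $A$ is given by
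$$
\begin{aligned}
&1-x_2>x_1>\dots>x_n>0 &&\text{in type }B,\\
&1-|x_2|>x_1>\dots>x_{n-1}>|x_n| &&\text{in type }D.
\end{aligned}
$$

The *simple reflections* are the reflections in the walls of $A$. We have $\widetilde W=W_{\mathrm a}\rtimes\Omega$, where $\Omega$ is the stabilizer of $A$. Length and Bruhat order extend from $W_{\mathrm a}$ as usual: $\ell(g\omega)=\ell(g)$, and $g\omega\le g'\omega'$ means $g\le g'$ and $\omega=\omega'$.

We use the following standard facts [Hu, §§4.4–4.5, 5.9–5.10].

**(F1)** The length $\ell(w)$ is the number of root hyperplanes separating $A$ from $wA$. In particular, $\ell(t_\lambda)=\sum_{\alpha>0}|\alpha(\lambda)|$.

**(F2)** The Bruhat order is generated by the relations $rw<w$, where $r$ is the reflection in a root hyperplane separating $A$ from $wA$.

**(F3)** Suppose $w$ is written as a word in simple reflections and elements of $\Omega$, and exactly $\ell(w)$ of the letters are simple reflections. Then deleting any of those simple reflections gives an element $\le w$.

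Fact (F3) is the usual subword property. Indeed, conjugation by $\Omega$ permutes the simple reflections, so the letters from $\Omega$ can be moved to the right end of the word.

Let $\mu=e_1$. Its Weyl orbit is $\{\pm e_1,\dots,\pm e_n\}$, whose convex hull is the unit ball of $\|\cdot\|$. The definitions of Kottwitz and Rapoport therefore read
$$
\begin{aligned}
\operatorname{Adm}(\mu)&=\{w\in\widetilde W: w\le t_\lambda\text{ for some }\lambda\in\{\pm e_1,\dots,\pm e_n\}\},\\
\operatorname{Perm}(\mu)&=\{w\in W_{\mathrm a}t_\mu:\|wx-x\|\le1\text{ for all }x\in\overline A\}.
\end{aligned}
$$
By continuity, one may equally use $A$ in place of its closure $\overline A$.

**Theorem** (Smithling [S1]). *For split $O_{2n}$ and $O_{2n+1}$ with $n\ge2$, we have $\operatorname{Adm}(\mu)=\operatorname{Perm}(\mu)$. Moreover, every $w$ in this set satisfies $w\le t_{w(0)}$.*

For admissible elements, the inequality $w\le t_{w(0)}$ goes back to Haines; see [S1, §5.4] and [HH, §4]. We prove it directly for permissible elements. Our factorization of $w$ through an element of length zero is a version of the standard description of the double coset of a minuscule translation; compare [HL, §2].

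## 3. Permissible implies admissible

For $i<n$, let $s_i$ interchange $x_i$ and $x_{i+1}$. Let $s_n$ change the sign of $x_n$, and let
$$\tau(x)=(1-x_1,x_2,\dots,x_n).$$
The inequalities defining $A$ show that, in both types, $s_1,\dots,s_{n-1}$ are simple reflections and $\tau\in\Omega$. The element $s_n$ is a simple reflection in type $B$ and lies in $\Omega$ in type $D$.

The word
$$\rho_j=s_j\cdots s_{n-1}\,s_n\,s_{n-1}\cdots s_j$$
represents the sign change of $x_j$. In particular, $t_{e_1}=\tau\rho_1$.

Now let $w\in\operatorname{Perm}(\mu)$ and put $\lambda=w(0)$. This is an integer vector with odd coordinate sum and norm at most $1$. Hence $\lambda=\pm e_j$ for some $j$. We show that $w\le t_\lambda$.

### Step 1. A word for $t_\lambda$

Cut the word $\rho_1$ into two pieces, $\rho_1=cv$, as follows:
$$
\begin{aligned}
c&=s_1\cdots s_{j-1}\,\rho_j, & v&=s_{j-1}\cdots s_1 &&\text{if }\lambda=e_j,\\
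c&=s_1\cdots s_{j-1}, & v&=\rho_j\,s_{j-1}\cdots s_1 &&\text{if }\lambda=-e_j.
\end{aligned}
$$
Empty products are $1$. With the same sign as in $\lambda=\pm e_j$, we have
$$v^{-1}x=(\pm x_j,\,x_1,\dots,x_{j-1},\,x_{j+1},\dots,x_n).\tag{1}$$
Thus $ve_1=\lambda$, and
$$t_\lambda=v\,t_{e_1}v^{-1}=v\,\tau\rho_1v^{-1}=v\,\tau\,c.\tag{2}$$

Since $v\tau(0)=\lambda=w(0)$, we can also write
$$w=v\,\tau\,u\qquad\text{with }u\in H.$$
We will show that $u$ is the product of a subword of $c$.

### Step 2. What permissibility says about $u$

For $1\le k\le n$, put
$$E_k=\{e_1,\dots,e_k\},\qquad a_k=\tfrac12(e_1+\dots+e_k)\in\overline A,\qquad z_k=\tau v^{-1}a_k .$$
Since $\tau v^{-1}=(v\tau)^{-1}$ is an isometry, $\|wa_k-a_k\|=\|z_k-ua_k\|$. Formula (1) gives the following table, in which $m$ is the number of nonzero coordinates of $z_k$.
$$
\begin{array}{l|l|c|c}
\text{case} & z_k & m & \|z_k\|-k/2\\ \hline
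k<j & (1,\tfrac12,\dots,\tfrac12,0,\dots,0) & k+1 & 1\\
k\ge j,\ \lambda=-e_j & (\tfrac32,\tfrac12,\dots,\tfrac12,0,\dots,0) & k & 1\\
k\ge j,\ \lambda=e_j & (\tfrac12,\tfrac12,\dots,\tfrac12,0,\dots,0) & k & 0
\end{array}
$$

The vector $ua_k$ is the sum of the $k$ vectors $\frac12e$ with $e\in uE_k$, and these lie on distinct coordinate axes. Subtracting $\frac12e$ from $z_k$ lowers the norm by $\frac12$ if $e\in E_m$, and raises it by $\frac12$ otherwise. Hence
$$\|wa_k-a_k\|=\|z_k\|-\tfrac k2+\#(uE_k\setminus E_m).\tag{3}$$
The left side is at most $1$. So for each $1\le k\le n$, the element $u$ satisfies
$$
\begin{cases}
uE_k\subseteq E_{k+1} & \text{if }k<j,\\
uE_k=E_k & \text{if }k\ge j\text{ and }\lambda=-e_j,\\
\#(uE_k\setminus E_k)\le1 & \text{if }k\ge j\text{ and }\lambda=e_j.
\end{cases}\tag{$C_k$}
$$

### Step 3. Sorting $u$

Put $u_1=u$. For $k=1,\dots,n-1$ we choose $p_k,q_k\in\{1,s_k\}$ and set $u_{k+1}=p_ku_kq_k$, maintaining the property
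$$u_k\text{ fixes }e_1,\dots,e_{k-1}\text{ and satisfies }(C_l)\text{ for }k\le l\le n.\tag{$*$}$$
It holds for $k=1$ by Step 2.

Suppose $(*)$ holds for some $k<n$, and let $P=\{e_k,e_{k+1}\}$. Since $u_k$ fixes $e_1,\dots,e_{k-1}$, any vector of $P$ that it maps into $E_{k+1}$ is mapped into $P$.

- If $k<j$, then $(C_k)$ gives $u_ke_k\in P$. Take $q_k=1$.
- If $k\ge j$ and $\lambda=-e_j$, then $(C_k)$ gives $u_ke_k=e_k$. Take $q_k=1$.
- If $k\ge j$ and $\lambda=e_j$, then by $(C_{k+1})$ at least one of the two vectors of $P$ is mapped into $P$. Choose $q_k$ so that $q_ke_k$ is such a vector.

In each case $u_kq_ke_k\in P$. Let $p_k\in\{1,s_k\}$ carry this vector to $e_k$; in the second case $p_k=1$. Then $u_{k+1}$ fixes $e_1,\dots,e_k$. Because $s_k$ preserves $E_l$ for every $l>k$, the conditions $(C_l)$ with $l>k$ still hold. This proves $(*)$ for $k+1$.

At the end, $u_n$ fixes $e_1,\dots,e_{n-1}$, so $u_n\in\{1,s_n\}$. If $\lambda=-e_j$, then $(C_n)$ forces $u_n=1$. Therefore
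$$
u=\begin{cases}
p_1\cdots p_{n-1}\,u_n\,q_{n-1}\cdots q_j & \text{if }\lambda=e_j,\\
p_1\cdots p_{j-1} & \text{if }\lambda=-e_j.
\end{cases}
$$
In both cases this is a subword of $c$.

### Step 4. Conclusion

We have obtained $w=v\tau u$ from the word $t_\lambda=v\tau c$ of (2) by deleting some letters $s_i$. Apart from $\tau$, that word has $2n-1$ letters, exactly one of which is $s_n$.

In type $B$, all $2n-1$ of these letters are simple reflections, and $\ell(t_\lambda)=2n-1$ by (F1).

In type $D$, the $2n-2$ letters other than $s_n$ are simple reflections, and $\ell(t_\lambda)=2n-2$ by (F1). The letter $s_n\in\Omega$ has not been deleted. Indeed, $w\in W_{\mathrm a}t_\mu$ gives $\varepsilon(w)=1=\varepsilon(t_\lambda)$, whereas $\varepsilon(s_n)=-1$ and $\varepsilon(s_i)=1$ for $i<n$.

In both types, (F3) now gives $w\le t_\lambda$. ∎

## 4. Admissible implies permissible

This inclusion and the following argument are due to Kottwitz and Rapoport [KR, §11]. We include it to keep the proof self-contained.

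Each $t_{\pm e_j}$ is permissible. By (F2), it suffices to show that $rw$ is permissible whenever $w$ is permissible and $r$ is the reflection in a root hyperplane separating $A$ from $wA$. Clearly $rw\in W_{\mathrm a}t_\mu$.

Write the hyperplane as $\varphi=0$, where $\varphi=\alpha-m$ is positive on $A$, with $\alpha$ a root and $m\in\mathbb Z$. Let $x\in\overline A$ and $y=wx-x$. Then $\varphi(x)\ge0\ge\varphi(wx)$, and
$$rwx-x=y-\varphi(wx)\,\alpha^\vee,\qquad s_\alpha y=y+\bigl(\varphi(x)-\varphi(wx)\bigr)\alpha^\vee ,$$
where $s_\alpha\in H$ is the linear reflection attached to $\alpha$. So $rwx-x$ lies on the segment from $y$ to $s_\alpha y$. Both endpoints have norm $\|y\|\le1$, and hence $\|rwx-x\|\le1$. This completes the proof of the Theorem. ∎

## 5. An example

Let $n=3$ and $w(x)=(x_1,\,1-x_3,\,-x_2)$. Then $\lambda=e_2$, $v=s_1$ and $c=s_1s_2s_3s_2$. The signed permutation $u=\tau v^{-1}w$ sends $e_1,e_2,e_3$ to $e_2,-e_3,e_1$. Step 3 gives $(p_1,q_1)=(s_1,1)$, then $(p_2,q_2)=(1,s_2)$, and finally $u_3=s_3$. Thus, in both types,
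$$w=s_1\,\tau\,s_1s_3s_2\ \le\ s_1\,\tau\,s_1s_2s_3s_2=t_{e_2}.$$
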